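# Queuing networks with future information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a network of queues in which a decision maker admits, routes and schedules jobs. She minimizes the time-average total queue length while keeping an operating cost within $\varepsilon$ of its minimum, and she sees the next $w$ events in advance. For one overloaded queue, Spencer, Sudan and Xu found that a window of order $\log(1/\varepsilon)$ turns a divergent delay into a bounded one.

We determine which networks exhibit this "delay collapse," and how much future information it takes. A linear-programming test divides all networks into four classes, and collapse occurs in exactly one of them. In that class it occurs at a sharp threshold, $w\sim a_c\log(1/\varepsilon)$. More generally, unless the delay is of order $1/\varepsilon$ for every window, a window of length $a\log(1/\varepsilon)$ gives an optimal delay of $(\kappa(a)+o(1))\log(1/\varepsilon)$, where $\kappa(a)$ is the value of a deterministic game. The threshold belongs to the network as a whole: with $d$ queues, it can be nearly $d$ times what any single bottleneck would require.

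## 1. Introduction

### 1.1. Many queues, one forecast

A queue protects a system against surprises: jobs kept waiting today will keep a server busy if arrivals dry up tomorrow. A forecast offers similar protection, so one expects information to be a substitute for delay.

Spencer, Sudan and Xu [11] showed how strong this substitution can be. They considered an overloaded queue whose manager may redirect jobs at a rate that exceeds the unavoidable minimum by $\varepsilon$. Without a forecast, the best delay grows like $\log(1/\varepsilon)$. With a lookahead window of order $\log(1/\varepsilon)$ it stays bounded, an effect they called *delay collapse*. Xu [15] then proved their conjecture that a window of this order is necessary.

Hospitals, supply chains and server farms, however, are *networks*. Their managers must decide where to keep jobs as well as when. They may also have to commit before the forecast reveals which part of the system will run short.

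*In which networks does future information collapse delay, and how much of it is needed?* We answer both questions for a general model, with no restriction on the number of queues or on how they are connected.

### 1.2. Admissions control viewed as cost control

In each time slot a random *event* occurs, such as an arrival, a service opportunity or a channel state. The decision maker responds with an *action*, which changes the queue lengths and incurs a cost. A static linear program gives the least average cost, $c^*$, compatible with stability. She may spend $c^*+\varepsilon$, and wants the queues to be as short as possible.

In [11] the cost counts redirected jobs, and the spare budget $\varepsilon$ is the heavy-traffic parameter $1-\lambda$. We hold the rates fixed and let the spare budget vanish. The same description covers multiclass networks with admissions control, flexible routing, switches with packet dropping, matching systems and assembly systems with lost sales.

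### 1.3. Overview of main contributions

Let $C_w(\varepsilon)$ be the optimal average queue length when the next $w$ events are visible. Formal statements are in Section 3.

1. *Where collapse occurs.* Every network falls into one of four classes, which can be read from its linear program. The optimal online and offline delays are both bounded, logarithmic and bounded, both logarithmic, or both of order $1/\varepsilon$ (Theorem 1).

2. *The delay-information curve.* In the first three classes,
$$C_w(\varepsilon)=(\kappa(a)+o(1))\log\frac1\varepsilon\qquad\text{when } w=(a+o(1))\log\frac1\varepsilon .$$
Here $\kappa(a)$ is the least stock needed to withstand an adversary who has one unit of relative entropy to spend and must give $a$ units of notice. Beyond a finite value $a_c$, the window is as good as the entire future on this scale (Theorem 2).

3. *A sharp threshold.* In the second class, the delay is logarithmic for every $a<a_c$ and bounded for every $a>a_c$ (Theorem 3).

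For the lower bound, we turn an arbitrary policy into a strategy for the game by averaging its queue lengths under a change of measure. For the upper bound, we repair small fluctuations locally and show the game strategy only the rare large ones.

### 1.4. Related work

The results of [11, 15] determine the order of the window needed for one queue. Xu and Chan [16] apply that model to emergency departments, and Walton and Xu [14] survey the area. Bray [3] recently found the order of the lookahead needed for bounded regret in a two-class loss system, and observes that almost all earlier work concerns variants of the $M/M/1$ queue. Huang et al. [8] study predictive scheduling for several queues, but allow jobs to be served before they arrive, which is a different source of gain. We know of no earlier criterion for delay collapse in networks, nor of a sharp threshold for them.

Our model follows the framework of stochastic network optimization, where *online* cost-delay trade-offs were studied by Neely [9, 10] and by Huang and Neely [7]. The online orders of growth are not our contribution, and we derive them only to keep the paper self-contained.

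Games against an adversary who pays in relative entropy were used for queueing control by Atar, Dupuis and Shwartz [1]. Without lookahead, straight-line deviations determine the optimal exponents in the work of Venkataramanan and Lin [13] and of Banerjee, Kanoria and Qian [2]. The case $a=0$ of Proposition 1 uses the same idea. Section 4.2 shows that it fails once there is lookahead.

Finally, the matching used in Section 7.2 adapts the stack interpretation of [11], and Lemma 3 is a form of the chairman assignment argument [12].

### 1.5. Organization of the paper

Section 2 sets up the model and Section 3 states the results. Section 4 interprets the game through explicit bounds and examples. Sections 5–7 treat online, offline and finite-lookahead policies, in that order. Section 8 concludes, and the Appendix proves four elementary lemmas.

## 2. Model and setup

### 2.1. Notation

We write $|x|$ for the $\ell_1$ norm, $e_i$ for the unit vectors and $\mathbf 1$ for their sum. Vector inequalities are coordinatewise, and sums of sets are Minkowski sums. Throughout,
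$$n=\log(1/\varepsilon),$$
and asymptotic notation refers to $\varepsilon\to0$ with the network fixed. The letter $B$ denotes a positive constant that depends only on the network and may change from line to line.

### 2.2. System dynamics

There are $d$ queues. The events $\omega_1,\omega_2,\dots$ are i.i.d. with law $\pi$ on a finite set $\Omega$, where $|\Omega|\ge2$ and every $\pi(\omega)>0$.

Each event $\omega$ has a finite set of actions $\mathcal A_\omega$, and $\mathcal A$ is the disjoint union of these sets. Action $\alpha$ has an increment $\Delta_\alpha\in\mathbb Z^d$ and a cost $c_\alpha\in\mathbb R$. Put $\bar\Delta=\max_\alpha|\Delta_\alpha|$. Starting from $Q_0=0$, the decision maker chooses $\alpha_t\in\mathcal A_{\omega_t}$ subject to
$$Q_t=Q_{t-1}+\Delta_{\alpha_t}\ge0 .$$

By a *network* we always mean a system that satisfies the following.

**Assumption 1.**

1. Every $\mathcal A_\omega$ contains a *null action*, with increment $0$.
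2. For each $i$, some finite sequence of actions leads from $0$ to $e_i$, and another from $e_i$ to $0$, without leaving $\mathbb Z_+^d$.

Thus arrivals can be redirected, service can be forgone, and each queue can be filled and emptied. The costs of doing so are arbitrary.

### 2.3. Policies and performance measure

Consider the linear program
$$c^*=\min\Big\{\sum_\alpha c_\alpha f_\alpha:\ f\ge0,\ \sum_{\alpha\in\mathcal A_\omega}f_\alpha=\pi(\omega)\ \ \forall\omega,\ \ \sum_\alpha f_\alpha\Delta_\alpha=0\Big\}.\tag{2.1}$$

**Definition 1 (Optimal delay).** Let $w\in\mathbb Z_+\cup\{\infty\}$. A policy is *$w$-lookahead* if $\alpha_t$ is a function of $(\omega_s:s\le t+w)$ and of an independent random seed. Its *cost* and *delay* are
$$\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E\,c_{\alpha_t}\qquad\text{and}\qquad\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E|Q_t| .$$
It is *feasible* if its cost is at most $c^*+\varepsilon$. We denote by $C_w(\varepsilon)$, or $C_w$, the infimum of the delay over feasible $w$-lookahead policies.

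Policies with $w=0$ are *online*, and those with $w=\infty$ are *offline*.

### 2.4. Efficient actions

An action $\alpha$ is *efficient* if $f_\alpha>0$ in some optimal solution of (2.1). Let $K_\omega$ be the convex hull of the increments of the efficient actions in $\mathcal A_\omega$. For $\nu\in\mathbb R_+^\Omega$, define
$$K(\nu)=\sum_\omega\nu(\omega)K_\omega,\qquad K=K(\pi),\qquad L=\operatorname{span}K,\qquad L_+=L\cap\mathbb R_+^d .$$
Thus $K(\nu)$ is the set of drifts available at no extra cost when events occur with frequencies $\nu$. By convexity, $K(\nu+\nu')=K(\nu)+K(\nu')$.

For a probability law $\nu$, let $H(\nu)=\sum_\omega\nu(\omega)\log(\nu(\omega)/\pi(\omega))$. The *inefficiency* of a policy is
$$\iota=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb P(\alpha_t\text{ is not efficient}).$$

**Lemma 1.**

1. There is $\rho>0$ with $\{v\in L:|v|\le\rho\}\subset K$. Also, $K_\omega-K_\omega\subset L$ for all $\omega$.
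2. A policy with finite delay is feasible if $\iota\le\varepsilon/B$, and only if $\iota\le B\varepsilon$.
3. Suppose every $K_\omega\subset L$. For each $\eta\in(0,1)$ there is $\zeta>0$ such that $H(\nu)\le\zeta$ implies $K(\nu)\supset(1-\eta)K$.

**Lemma 2 (Steering).** An online policy can move the queues from any $x\in\mathbb Z_+^d$ to any $x'\in\mathbb Z_+^d$ in expected time at most $B(|x|+|x'|)$, keeping $|Q_t|\le|x|+|x'|+B$.

We often cut time into *blocks* of $m$ slots. The *type* $\hat\nu_k$ of block $k$ is the empirical law of its events. There are at most $(m+1)^{|\Omega|}$ types, and each type $\nu$ satisfies [4, Section 11.1]
$$(m+1)^{-|\Omega|}e^{-mH(\nu)}\le\mathbb P(\hat\nu_k=\nu)\le e^{-mH(\nu)} .\tag{2.2}$$
A *plan* is a sequence with $X_0=0$ and $X_k-X_{k-1}\in mK(\hat\nu_k)$.

**Lemma 3 (Rounding).** Given a plan, one can choose efficient actions whose cumulative increment, throughout block $k$, is within $B_m=(m+2|\mathcal A|)\bar\Delta$ of $X_k$. The actions in block $k$ depend only on $X_1,\dots,X_k$ and on the events of the first $k$ blocks.

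*Proofs.* See the Appendix. ∎

## 3. Summary of main results

### 3.1. Which networks collapse

**Definition 2 (Classes).** Consider the chain of sets
$$L_+\ \subset\ L_+-L_+\ \subset\ L\ \subset\ \mathbb R^d .$$
The network is of *class* I, II, III or IV according to the position of the first of these sets that meets every $K_\omega$. Networks of class IV are called *critical*.

By Lemma 1(1), a network is noncritical if and only if every $K_\omega\subset L$.

**Theorem 1 (Classification).** The optimal delays are as follows.

| Class | Online, $C_0(\varepsilon)$ | Offline, $C_\infty(\varepsilon)$ |
|---|---|---|
| I | $O(1)$ | $O(1)$ |
| II | $\Theta(\log\frac1\varepsilon)$ | $O(1)$ |
| III | $\Theta(\log\frac1\varepsilon)$ | $\Theta(\log\frac1\varepsilon)$ |
| IV | $\Theta(1/\varepsilon)$ | $\Theta(1/\varepsilon)$ |

In particular, delay collapse occurs if and only if the network is of class II.

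*Proof.* See Section 7.3. ∎

**Remark 1 (Meaning of the classes).** The space $L$ consists of the displacements that can be made for free, given enough time. In class I, no event forces a queue down. In class II, whatever an event removes can be stocked beforehand, and the remainder shed afterward. In class III, some of the stock that is needed can be moved for free but not created. In class IV, some displacements cannot be undone for free at all. If $L=\mathbb R^d$, only classes I and II are possible.

### 3.2. Optimal delay with a finite lookahead window

A *scenario* is a right-continuous step function $t\mapsto\nu_t$ from $[0,\infty)$ to the probability laws on $\Omega$, which has finitely many steps and is eventually equal to $\pi$. For $a\ge0$ and $b>0$, let $\mathcal N(a,b)$ be the set of scenarios with
$$\nu_t=\pi\ \text{ for }t<a,\qquad\int_0^\infty H(\nu_t)\,dt<b .$$
We call the integral the *entropy* of the scenario.

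**Definition 3 (Advance-notice game).** A point $q$ is *$(a,b)$-safe* if there is a *strategy* assigning to each $\nu\in\mathcal N(a,b)$ a path $x^\nu:[0,\infty)\to\mathbb R_+^d$, such that:

- (i) $x_0^\nu=q$;
- (ii) $x_t^\nu-x_s^\nu\in K\big(\int_s^t\nu_r\,dr\big)$ for all $s\le t$;
- (iii) $x_t^\nu=x_t^{\nu'}$ whenever $\nu=\nu'$ on $[0,t+a)$.

Let $S(a,b)$ be the set of $(a,b)$-safe points, and define
$$\kappa(a)=\inf\{|q|:q\in S(a,1)\}.$$

For unlimited notice there is a static description. Let $S_\infty$ be the set of $q\ge0$ such that, for every law $\nu\ne\pi$,
$$H(\nu)(y'-y)\in K(\nu)\quad\text{for some }y,y'\in(q+L)\cap\mathbb R_+^d .\tag{3.1}$$

**Theorem 2 (Delay-information curve).** Suppose the network is noncritical.

1. If $w(\varepsilon)/\log(1/\varepsilon)\to a\in[0,\infty)$, then
$$\frac{C_{w(\varepsilon)}(\varepsilon)}{\log(1/\varepsilon)}\to\kappa(a).$$
The function $\kappa$ is finite, nonincreasing and Lipschitz.
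2. There is a smallest $a_c\in[0,\infty)$ such that $\kappa$ is constant on $[a_c,\infty)$, and
$$\frac{C_\infty(\varepsilon)}{\log(1/\varepsilon)}\to\kappa(a_c)=\min_{q\in S_\infty}|q| .$$

*Proof.* See Section 7.3. ∎

### 3.3. The threshold for delay collapse

When $\kappa(a)=0$, Theorem 2 gives only a delay of $o(\log(1/\varepsilon))$. The next theorem shows that, strictly above $a_c$, the delay is bounded.

**Theorem 3 (Sharp threshold).** Suppose the network is of class II. Then $0<a_c<\infty$ and $\kappa(a_c)=0$, and
$$C_{w(\varepsilon)}(\varepsilon)=\begin{cases}\Theta(\log\frac1\varepsilon),&\text{if }\limsup w(\varepsilon)/\log\frac1\varepsilon<a_c,\\[3pt] O(1),&\text{if }\liminf w(\varepsilon)/\log\frac1\varepsilon>a_c.\end{cases}$$
If moreover $L=\mathbb R^d$, then $\rho(a_c-a)\le\kappa(a)\le B(a_c-a)$ for all $a\le a_c$.

*Proof.* See Section 7.3. ∎

## 4. Interpretations of the game

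We first record some basic properties of the safe sets.

**Lemma 4.**

1. The set $S(a,b)$ is closed, convex and nonincreasing in $b$. For $N>0$, $S(Na,Nb)=N\,S(a,b)$.
2. Let $x$ be a strategy as in Definition 3, and let $\nu\in\mathcal N(a,b)$ equal $\pi$ on $[t,t+a)$. Then $x_t^\nu\in S\big(a,\,b-\int_0^tH(\nu_s)\,ds\big)$.

*Proof.* See the Appendix. ∎

### 4.1. Bottleneck interpretation

Each $\theta\in\mathbb R_+^d$ defines a one-dimensional workload $\theta\cdot Q_t$. Put
$$h_\omega(\theta)=\max_{v\in K_\omega}\theta\cdot v,\qquad h(\theta)=\sum_\omega\pi(\omega)h_\omega(\theta)\ge0,$$
$$\gamma(\theta)=\sup\Big\{\gamma\ge0:\sum_\omega\pi(\omega)e^{-\gamma h_\omega(\theta)}\le1\Big\}\in[0,\infty].$$
Protecting each workload separately leads to the set
$$\mathcal P_a=\{q\ge0:\ \theta\cdot q+a\,h(\theta)\ge1/\gamma(\theta)\ \text{ for all }\theta\in\mathbb R_+^d\}.$$

**Proposition 1.** For every $a\ge0$,
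$$\{q\ge0:(q+aK)\cap\mathcal P_0\ne\varnothing\}\ \subset\ S(a,1)\ \subset\ \mathcal P_a .$$
In the definition of $\mathcal P_a$, it suffices to use the outer facet normals $\theta$ of $K-\mathbb R_+^d$. In a noncritical network, $\mathcal P_0\ne\varnothing$, and $0\in\mathcal P_0$ exactly in class I.

*Proof.* For $\beta\ge0$, we claim that $\beta\ge1/\gamma(\theta)$ if and only if
$$\sum_\omega\nu(\omega)h_\omega(\theta)+\beta H(\nu)\ge0\quad\text{for every law }\nu.\tag{4.1}$$
For $\beta>0$, this holds because the minimum of the left side is $-\beta\log\sum_\omega\pi(\omega)e^{-h_\omega(\theta)/\beta}$, by the Gibbs variational formula. For $\beta=0$, both conditions say that all $h_\omega(\theta)\ge0$.

Let $q\in S(a,1)$. Play $\pi$ until time $a$, and then a fixed $\nu\ne\pi$ for a time $s<1/H(\nu)$. Since $\theta\cdot x_{a+s}\ge0$, letting $s\uparrow1/H(\nu)$ gives (4.1) with $\beta=\theta\cdot q+ah(\theta)$. Hence $q\in\mathcal P_a$.

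By (4.1) and the separating hyperplane theorem, a point $y\ge0$ lies in $\mathcal P_0$ if and only if
$$\text{for every law }\nu\text{ there is }v(\nu)\in K(\nu)\text{ with }v(\nu)+H(\nu)y\ge0.\tag{4.2}$$
If such a $y$ lies in $q+aK$, move from $q$ to $y$ in a straight line during $[0,a]$, and use the velocity $v(\nu_t)$ afterward. For $t\ge a$ we get $x_t\ge(1-\int_0^tH(\nu_s)\,ds)\,y\ge0$. This proves the first inclusion.

The normal cones of $K-\mathbb R_+^d$ cover $\mathbb R_+^d$ and are generated by the facet normals. On each cone $h$ is linear, and hence so is each of its convex summands $h_\omega$. Thus (4.1), with $\beta=\theta\cdot q+ah(\theta)$, is linear in $\theta$ on each cone, and it suffices to check the generators.

Finally, in a noncritical network take $\zeta$ from Lemma 1(3) with $\eta=1/2$. Then $y=(\bar\Delta/\zeta)\mathbf 1$ satisfies (4.2), with $v(\nu)=0$ when $H(\nu)\le\zeta$. The point $y=0$ satisfies (4.2) exactly when every $K_\omega$ meets $L_+$. ∎

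**Example 1 (Jackson networks).** Take an open Jackson network with routing probabilities $p_{ij}$, where $p_{ii}=0$. In each slot, a job arrives at node $i$ with probability $\lambda_i$ and may be redirected. A service opportunity at $i$, together with its destination, appears with probability $\mu_i$. Each unused opportunity costs $1$.

Let $\phi_i=\sum_j\mu_jp_{ji}$, and suppose $\phi_i<\mu_i<\phi_i+\lambda_i$ for all $i$. Then $K$ is a box with $0$ in its interior, and the network is of class II. The box has a greatest element, so the two bounds of Proposition 1 agree, and
$$\kappa(a)=\sum_i\Big(\frac1{\log((\lambda_i+\phi_i)/\mu_i)}-a(\lambda_i+\phi_i-\mu_i)\Big)^+ .$$

**Example 2 (A fleet of vehicles).** Two queues hold the idle vehicles at two locations. The three equally likely events are a ride request in each direction and a free slot. In a free slot, a vehicle may be moved at no cost, or added or retired at cost $1$. A lost request costs $1$.

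Here $L=\{x_1+x_2=0\}$ and $L_+=\{0\}$, so the network is of class III. Since $\gamma(e_i)=\log2$, Proposition 1 gives $\kappa(0)=2/\log2$, while (3.1) and (4.1) give $\kappa(a_c)=1/\log2$. Complete knowledge of the future only halves the fleet.

### 4.2. Knowing "when" versus knowing "where"

Proposition 1 gives $S(0,1)=\mathcal P_0$, so single workloads determine the online delay. They do not determine the threshold.

**Example 3 (Flexible routing).** A job arrives with probability $\lambda$, and may be sent to any of $d$ queues or redirected. Each queue has a service opportunity with probability $\mu<\lambda/d$, and wasting one costs $1$. With the remaining probability, $e^{-g}=1-\lambda-d\mu>0$, nothing happens.

The network is of class II. The facet normals are the indicators of nonempty sets $I$ of queues, with $h=\lambda-|I|\mu$ and $\gamma=\log(\lambda/(|I|\mu))$. Proposition 1 gives
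$$a_1\le a_c\le d\,a_1,\qquad\text{where}\quad a_1=\frac1{(\lambda-d\mu)\log(\lambda/(d\mu))}$$
is the notice needed by the most demanding workload.

Now suppose $0\in S(a,1)$ and $ag<1$. Let nothing happen during $[a,2a)$, which uses entropy $ag$. Then choose a queue $i$, and swap the probabilities of an arrival and of a service opportunity at $i$. This drains queue $i$ at rate at least $\lambda-\mu$, and uses entropy at rate $(\lambda-\mu)\log(\lambda/\mu)$.

By (iii), the point $x_{2a}=x_a$ does not depend on $i$. So each of its coordinates is at least $(1-ag)/\log(\lambda/\mu)$, while their sum is at most $a(\lambda-d\mu)$. It follows, trivially so if $a_cg\ge1$, that
$$a_c\ge\frac d{(\lambda-d\mu)\log(\lambda/\mu)+dg}.$$
Hence $a_c/a_1\to d$ as $\mu\to0$ with $\lambda$ fixed. The adversary announces a shortage but conceals its location, and every queue must be stocked separately.

## 5. Optimal online policies

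Our first result says that a slot of lookahead never saves more than a constant amount of delay. In particular $C_w+Bw\ge C_0$, which is a network version of the conservation law in [15].

**Proposition 2 (Exchange inequality).** For all $w,s\in\mathbb Z_+$ and $\varepsilon>0$,
$$C_{w+s}(\varepsilon)\le C_w(\varepsilon)\le C_{w+s}(\varepsilon)+Bs .$$

*Proof.* The first inequality is clear. For the second, steer to $z=s|\Omega|\bar\Delta\mathbf 1$, and then simulate a feasible $(w+s)$-lookahead policy on the subsequent events. At the $k$th occurrence of $\omega$, take the null action if $k\le s$. Otherwise, take the action that the simulated policy took at the $(k-s)$th occurrence of $\omega$. That occurrence was at least $s$ slots ago, so a lookahead of $w$ determines the action.

At any time, at most $s|\Omega|$ simulated actions have not yet been copied. So the real queue is within $s|\Omega|\bar\Delta$ of $z$ plus the simulated queue, and in particular is nonnegative. The expected cumulative costs differ by a bounded amount. ∎

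**Proposition 3.** In class I, $C_0=O(1)$. In class IV, $C_0=O(1/\varepsilon)$.

*Proof.* In class I, choose $v_\omega\in K_\omega\cap L_+$, and take $\zeta$ from Lemma 1(3) with $\eta=1/2$. Define a plan in $L_+$ as follows. If $H(\hat\nu_k)>\zeta$, add $m\sum_\omega\hat\nu_k(\omega)v_\omega$. Otherwise, move toward $0$ by the distance $\min\{\rho m/2,|X_{k-1}|\}$.

For large $m$, (2.2) shows that $|X_k|$ is dominated by a reflected random walk with bounded steps and negative drift. Hence $\sup_k\mathbb E|X_k|<\infty$. Steer to $B_m\mathbf 1$ and apply Lemma 3. The resulting $m$-lookahead policy has $\iota=0$ and finite delay, and Proposition 2 gives $C_0=O(1)$.

In class IV, steer to $z=\ell\mathbf 1$, where $\ell\ge2\bar\Delta$ is an integer. Respond to $\omega$ by choosing $\alpha$ with probability $f_\alpha/\pi(\omega)$, where $f$ solves (2.1). Then $Q_t-z$ is a random walk with bounded, centered steps, which are not identically zero because some $K_\omega$ misses $L$. The time at which its Euclidean norm exceeds $\ell/2$ has a finite mean, which is at least $\ell^2/(4\bar\Delta^2)$ by Wald's identity.

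At that time, steer back to $z$ and repeat. This gives $|Q_t|=O(\ell)$ and $\iota=O(1/\ell)$. Take $\ell$ to be a large multiple of $1/\varepsilon$. ∎

## 6. Optimal offline policies

### 6.1. Critical networks

**Proposition 4.** In class IV, $C_\infty\ge1/(B\varepsilon)$ for all small $\varepsilon$.

*Proof.* By Lemma 1(1), a vector $\theta\perp L$ has a constant inner product $g(\omega)$ with the points of $K_\omega$. Choose $\theta$ so that $g$ is not identically zero. Since $0\in K$, the variables $g(\omega_t)$ are centered. Hence there is $c>0$ such that $\mathbb E|\sum_{t<s\le t+R}g(\omega_s)|\ge c\sqrt R$ for all $t$ and $R$.

This sum differs from $\theta\cdot(Q_{t+R}-Q_t)$ by at most $B$ times the number of inefficient actions in $(t,t+R]$. Average over $t$ and use Lemma 1(2). A feasible policy with delay $C$ then satisfies $c\sqrt R\le B(C+R\varepsilon)$. Take $R=\lfloor(c/(2B\varepsilon))^2\rfloor$. ∎

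### 6.2. A policy seen from a typical time

The following construction is used for both remaining lower bounds. Let $w=w(\varepsilon)\le\infty$, and suppose $\ell=\liminf C_w/n<\infty$. Work along a sequence $\varepsilon\to0$ that attains the limit, and choose feasible policies with delay at most $C_w+1$.

Let $U$ be uniform on $\{1,\dots,T\}$ and independent of everything else. Let $F_R$ be the event that an inefficient action is taken in $(U,U+R]$. By Lemma 1(2), we can take $T=T(\varepsilon)\ge1/\varepsilon$ so large that $\mathbb E|Q_U|\le C_w+2$ and the expected number of inefficient actions up to time $2T$ is at most $BT\varepsilon$. Then
$$\mathbb P(F_R)\le BRe^{-n}\qquad\text{for all }R\le e^n.\tag{6.1}$$
After passing to a subsequence,
$$\mathbb EQ_U/n\to q\ge0,\qquad|q|\le\ell.\tag{6.2}$$

**Proposition 5.** In a noncritical network, if $\ell=\liminf C_\infty/n<\infty$, then some $q\in S_\infty$ has $|q|\le\ell$.

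*Proof.* We show that the point $q$ of (6.2) satisfies (3.1). The set
$$\Gamma=\{(x,\,y'-y):\ x\in\mathbb R^d,\ \ y,y'\in(x+L)\cap\mathbb R_+^d\}$$
is a polyhedral cone, and hence is closed.

Fix $\nu\ne\pi$ and numbers $s,b$ with $0<sH(\nu)<b<1$. Cut the $e^{bn}$ slots after $U$ into blocks of length $m=\lfloor sn\rfloor$, and choose types $\nu^n\to\nu$. Let $E$ be the event that some block has type $\nu^n$ and $F_{e^{bn}}$ does not occur. By (2.2) and (6.1), $\mathbb P(E)\to1$.

On $E$, let $Y$ and $Y'$ be the queue vectors at the two ends of the first such block. Off $E$, let $Y=Y'=Q_U$. Both vectors always lie in $(Q_U+L)\cap\mathbb R_+^d$, and $Y'-Y\in mK(\nu^n)$ on $E$. Taking expectations,
$$\big(\mathbb EQ_U/n,\ \mathbb P(E)(m/n)\,v^n\big)\in\Gamma\qquad\text{for some }v^n\in K(\nu^n).$$
Hence $(q,sv)\in\Gamma$ for some $v\in K(\nu)$. Letting $s\uparrow1/H(\nu)$ gives (3.1). ∎

### 6.3. Finite notice suffices

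**Proposition 6.** In a noncritical network, every $q\in S_\infty$ belongs to $S(a,1)$ for some $a<\infty$.

*Proof.* Take $\zeta$ from Lemma 1(3) with $\eta=1/2$. For each law $\nu$ with $H(\nu)>\zeta$, choose $y(\nu)$ and $y'(\nu)$ as in (3.1). Their difference has norm at most $\bar\Delta/\zeta$. By Hoffman's bound [6], a solvable linear system with a fixed matrix has a solution whose norm is at most a constant times that of its right-hand side. We may therefore assume that all the points $y(\nu),y'(\nu)$ are within a fixed distance $A>0$ of $q$.

Put $\ell=2A/\rho$ and $a=\ell+1/\zeta$. For a scenario in $\mathcal N(a,1)$, let $I=\{s:H(\nu_s)>\zeta\}$, a set of measure less than $1/\zeta$. Let $\sigma(t)$ be the measure of $[0,t]\setminus I$. Define
$$x_t=q+\int_I H(\nu_s)\Big(1-\frac{|\sigma(t)-\sigma(s)|}{\ell}\Big)^+(y_{s,t}-q)\,ds,$$
where $y_{s,t}=y(\nu_s)$ for $t\le s$, and $y_{s,t}=y'(\nu_s)$ for $t>s$.

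The weights have total mass less than $1$, so $x_t$ is a convex combination of nonnegative points. For $t\in I$, the velocity is $H(\nu_t)(y'(\nu_t)-y(\nu_t))\in K(\nu_t)$. For $t\notin I$, the velocity lies in $L$ and has norm at most $A/\ell=\rho/2$, so it lies in $\frac12K\subset K(\nu_t)$. This gives (ii).

Times $s\ge t+a$ contribute nothing to $x_t$, because $\sigma(s)-\sigma(t)\ge\ell$ for them. This gives (iii), and also (i), since $I\subset[a,\infty)$. ∎

## 7. Policies with a finite lookahead

### 7.1. From policies to strategies

**Proposition 7.** If $w/n\to a<\infty$, then $\liminf C_w/n\ge\kappa(a)$.

*Proof.* We may assume that the lower limit is finite. We show that the point $q$ of (6.2) is $(a,1)$-safe.

Given $\nu\in\mathcal N(a,1)$, define a measure $\mathbb P^\nu$ as follows. The seed and $U$ keep their laws. Given these, the events are independent. Those up to time $U+w$ have law $\pi$, and $\omega_{U+w+k}$ has law $\nu_{a+(k-1)/n}$ for $k\ge1$. Run the same policy under $\mathbb P^\nu$, and put
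$$x_t^{\nu,\varepsilon}=\frac1n\,\mathbb E^\nu Q_{U+\lfloor nt\rfloor}\ \ge0 .$$

The vector $Q_{U+\lfloor nt\rfloor}$ depends only on events up to time $U+w+\lfloor nt\rfloor$, and their laws involve $\nu$ only on $[0,t+a)$. So (iii) holds exactly, and $x_0^{\nu,\varepsilon}=\mathbb EQ_U/n\to q$.

Next, $\Lambda=\log(d\mathbb P^\nu/d\mathbb P)$ is, under $\mathbb P^\nu$, a sum of $O(n)$ independent bounded terms. Its mean is $n\int H(\nu_t)\,dt+O(1)$. Choose $b<1$ greater than the entropy of $\nu$. By Chebyshev's inequality and (6.1),
$$\mathbb P^\nu(F_{n^2})\le\mathbb P^\nu(\Lambda>bn)+e^{bn}\,\mathbb P(F_{n^2})\to0 .$$

Let $\pi_k$ be the law of $\omega_{U+k}$ under $\mathbb P^\nu$. For $k\le n^2$, the vector $\mathbb E^\nu\Delta_{\alpha_{U+k}}$ is within $2\bar\Delta\,\mathbb P^\nu(F_{n^2})$ of $K(\pi_k)$. Since $w/n\to a$, we also have $n^{-1}\sum_{ns<k\le nt}\pi_k\to\int_s^t\nu_r\,dr$. Therefore, for fixed $\nu$ and $s\le t$,
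$$\operatorname{dist}\Big(x_t^{\nu,\varepsilon}-x_s^{\nu,\varepsilon},\ K\Big(\int_s^t\nu_r\,dr\Big)\Big)\to0 .$$

For each pair $(\nu,t)$, the points $x_t^{\nu,\varepsilon}$ are bounded. By Tychonoff's theorem, the whole family has a cluster point in the product topology as $\varepsilon\to0$. This cluster point is nonnegative and satisfies (i)–(iii). ∎

### 7.2. From strategies to policies

**Proposition 8.** Suppose the network is noncritical, $q\in S(a,1)$, and $w\ge a'n$ for a constant $a'>a$. Then $\limsup C_w/n\le|q|$. If $q=0$, then $C_w=O(1)$.

A strategy cannot be used as it stands. It may answer the slightest fluctuation by building a queue of order $n$, and it need not return to its starting point. We therefore hide small fluctuations from it, and pull it back whenever the window is free of large ones.

*Proof.* **Step 1: Constants.** If $q\ne0$, put $u=0$ and choose any $v_\omega\in K_\omega$. If $q=0$, choose $u\in L_+$ and $v_\omega\in K_\omega$ with
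$$u+v_\omega\ge0\quad\text{for all }\omega.\tag{7.1}$$
To see that these exist, fix a small $s>0$, and consider the scenario equal to the point mass at $\omega$ on $[a,a+s)$ and to $\pi$ elsewhere. The strategy from $0$ gives $x_a\in L_+$ and $x_a+sv_\omega\ge0$ for some $v_\omega\in K_\omega$. Let $u$ be the sum over $\omega$ of the vectors $x_a/s$.

Fix $\eta\in(0,1/10)$ with $2\eta+a(1+3\eta)/(1-4\eta)<a'$, and take $\zeta$ from Lemma 1(3). Fix an integer $D\ge\eta^{-1}\max\{1,(2|u|+\bar\Delta)/\rho\}$, and put
$$\chi=\frac{\zeta}{2(D+1)},\qquad J=\Big\lceil\frac3{\chi\eta}\Big\rceil,\qquad G=\big\lceil6J(1+2\bar\Delta/\rho)\big\rceil .$$

Call block $k$ *good* if $H(\hat\nu_k)\le\zeta$, and *bad* otherwise. Let $Y_k=mH(\hat\nu_k)$ if the block is bad, and $Y_k=0$ otherwise. By (2.2),
$$p:=\mathbb P(\text{block }k\text{ is bad})\le(m+1)^{|\Omega|}e^{-\zeta m},\qquad\mathbb Ee^{(1-\eta)Y_k}\le1+(m+1)^{|\Omega|}e^{-\eta\zeta m}.$$
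Fix $m$ so large that
$$4p^{1/(D+1)}\le e^{-\chi m}\le\tfrac15,\qquad\mathbb Ee^{(1-\eta)Y_k}\le2,\qquad(G+1)a'/m\le\eta/2.\tag{7.2}$$

None of these constants depends on $\varepsilon$. The quantities that do are
$$N=(1+3\eta)n,\quad M=\Big\lceil\frac{\eta n}m\Big\rceil,\quad W=M+\Big\lceil\frac{aN}{(1-4\eta)m}\Big\rceil,\quad R=\lceil e^{(1+\eta)n}\rceil .$$
The policy uses a lookahead of $w'=(W+M+1)m$, which is at most $a'n$ for small $\varepsilon$. It works in *rounds* of at most $R$ blocks. We describe one round, numbering its blocks from $1$.

**Step 2: Local repairs.** Give each good block the score $1$ and each bad block the score $-D$. Regard blocks with index at most $0$ as good. For a bad block $j$, scan $j-1,j-2,\dots$ and add up the scores. The blocks at which the total first equals $1,2,\dots,D$ are good, and we call them the *left partners* of $j$. Define its *right partners* symmetrically. Let $r_j\le\infty$ be the distance from $j$ to its farthest partner.

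A block is a left partner of at most one bad block. Indeed, suppose it is the $i$th left partner of $j$ and the $i'$th left partner of $j'>j$. Then the blocks strictly between $j$ and $j'$ have total score $i'+D-i\ge i'$. So the scan from $j'$ reached $i'$ before passing $j$, a contradiction. The same holds for right partners.

If $j$ is bad and $r_j\ge r\ge1$, then the $r-1$ nearest blocks on one side of $j$ have total score less than $D$. Together with $j$, they include more than $r/(D+1)$ bad blocks. By (7.2),
$$\mathbb P(j\text{ is bad},\ r_j\ge r)\le2\cdot2^rp^{r/(D+1)}\le e^{-\chi mr}.\tag{7.3}$$

Call a bad block $j$ *repaired* if $r_j<\min\{j,M\}$, and *severe* otherwise. This status depends only on the blocks within distance $M$ of $j$. By (7.3),
$$\mathbb P(j\text{ is severe})\le e^{-\chi\eta n}\qquad\text{for }j\ge M.\tag{7.4}$$

For a repaired block $j$, let $\xi_j=\sum_\omega\hat\nu_j(\omega)v_\omega\in K(\hat\nu_j)$. Its *repair* is the path that starts at $0$ and has the following increments:

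- $mu/D$ at each left partner;
- $m\xi_j$ at block $j$;
- $-m(u+\xi_j)/D$ at each right partner.

This path has norm at most $m(|u|+\bar\Delta)$, and vanishes at distance greater than $r_j$ from $j$. Let $Z_k$ be the sum of all repairs at the end of block $k$. Then $Z_0=0$ and, using (7.3),
$$|Z_k|\le2Mm(|u|+\bar\Delta),\qquad\sup_k\mathbb E|Z_k|=O(1).\tag{7.5}$$
If $q=0$, then $Z_k\ge0$ by (7.1).

The increment of $Z$ is $m\xi_k$ at a repaired block and $0$ at a severe block. At a good block it lies in $L$ and has norm at most $m(2|u|+\bar\Delta)/D\le\eta\rho m$. Hence it lies in $\eta mK$.

**Step 3: What the strategy sees.** Form a step function $\tilde\nu$ by concatenating one piece for each block:

- a good block contributes the value $\pi$ for a duration $(1-2\eta)m$;
- a repaired block contributes nothing;
- a severe block $k$ contributes the value $\hat\nu_k$ for a duration $m$.

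The piece of block $k$ has entropy at most $Y_k$. Let $\tau_k$ be the total duration of the first $k$ blocks.

Counting left partners shows that any $W$ consecutive blocks include at most $(W+M)/D\le2\eta W$ repaired ones. Hence
$$\tau_{k+W}-\tau_k\ge(1-2\eta)^2mW\ge\max\{aN,\ mW/2\}.\tag{7.6}$$
Call the index $k\ge0$ *clear* if none of the blocks $k+1,\dots,k+W$ is severe. In that case $\tilde\nu=\pi$ on $[\tau_k,\tau_k+aN)$.

**Step 4: The reserve.** We construct vectors $y_k\ge0$, starting from $y_0=Nq$. Call $k$ a *rest* if it is clear and $y_k=Nq$.

The round is *aborted* at once if $0$ is not clear. It is aborted before block $k$ if the last rest $k_0<k$ satisfies
$$k-k_0>GW\qquad\text{or}\qquad\sum_{j=k_0+1}^{k+W}Y_j\ge N.\tag{7.7}$$
Otherwise we define $y_k$ as below. We then set $b_k=N$ if $k$ is a rest, and $b_k=N-\sum_{j=k_0+1}^kY_j>0$ if it is not. We maintain two properties:
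$$y_k-y_{k-1}\in K\Big(\int_{\tau_{k-1}}^{\tau_k}\tilde\nu_t\,dt\Big),\qquad\quad y_k\in S(aN,b_k)\ \text{ if }k\text{ is clear}.\tag{7.8}$$
The second holds at every rest, including $0$, by Lemma 4(1). The first implies $y_k-Nq\in L$.

*Case 1: Both $k-1$ and $k$ are clear.* Move toward $Nq$ by the distance
$$\min\{\rho(\tau_k-\tau_{k-1}),\ |y_{k-1}-Nq|\}.$$
Block $k$ is not severe, so the first property follows from Lemma 1(1). The second follows from the convexity and monotonicity in Lemma 4(1).

*Case 2: At least one of $k-1$ and $k$ is not clear.* Let $i<k$ be the last clear index. Fix a strategy $x$ showing that $y_i\in S(aN,b_i)$, and use it up to and including the next clear index.

Let $\nu^{(k)}$ be the scenario made of the pieces of blocks $i+1,\dots,k+W$, followed by $\pi$. It belongs to $\mathcal N(aN,b_i)$, because $i$ is clear and (7.7) fails. Put
$$y_k=x^{\nu^{(k)}}_{\tau_k-\tau_i}.$$
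By (7.6), the scenarios $\nu^{(k-1)}$ and $\nu^{(k)}$ agree on $[0,\tau_{k-1}-\tau_i+aN)$. So (i) and (iii) show that $y_{k-1}$ lies on the same path, at time $\tau_{k-1}-\tau_i$. The first property now follows from (ii). If $k$ is clear, the second follows from Lemma 4(2).

**Step 5: The policy.** The sequence $X_k=y_k-Nq+Z_k$ is a plan. Indeed, at a good block its increment lies in
$$(1-2\eta)mK+\eta mK=(1-\eta)mK\subset mK(\hat\nu_k).$$
At a repaired block the increment is $m\xi_k$, and at a severe block it lies in $mK(\hat\nu_k)$ by (7.8). Moreover, $X_k$ and the decision to execute block $k$ depend only on the first $k+W+M$ blocks. A lookahead of $w'$ therefore suffices.

Start the round at
$$z=\lceil Nq\rceil+\big(B_m+2Mm\bar\Delta\,\mathbb I(q\ne0)\big)\mathbf 1,$$
and follow the plan using Lemma 3. Only efficient actions are taken. The queues stay nonnegative, because $y_k\ge0$, and because $Z_k$ is nonnegative if $q=0$ and is bounded by (7.5) if $q\ne0$.

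When the round ends, either by an abort or after $R$ blocks, take null actions for $w'$ slots. Every event consulted so far is then in the past. Steer back to $z$ and start a new round. After an initial steering from $0$ to $z$, these *cycles* are i.i.d.

**Step 6: Rounds are long.** We bound the three ways in which a round can be aborted.

First, by (7.2)–(7.4), the index $0$ fails to be clear with probability at most
$$\sum_{j\ge1}e^{-\chi mj}+We^{-\chi\eta n}\le\tfrac14+o(1).$$

Second, suppose that only the second condition in (7.7) holds. Then $\sum_{j=k_0+1}^{k_0+(G+1)W}Y_j\ge N$ for some $k_0<R$. We have $W\le a'n/m$ and $(1-\eta)N\ge(1+1.7\eta)n$. By (7.2) and Markov's inequality, the probability of this is at most
$$R\,2^{(G+1)W}e^{-(1-\eta)N}\le2e^{-0.2\eta n}\to0 .$$

Third, suppose that $k_0$ is a rest and none of $k_0+1,\dots,k_0+GW$ is. Divide the blocks after $k_0$ into groups of $W$. Call one of the first $G$ groups *quiet* if neither it nor the next group contains a severe block.

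Throughout a quiet group Case 1 applies and $Nq$ is not reached, so $|y_k-Nq|$ falls by at least $\rho mW/2$, by (7.6). In any other group it rises by at most $\bar\Delta mW$. It starts from $0$, so at least $G/(1+2\bar\Delta/\rho)\ge6J$ groups are not quiet. Thus at least $3J$ of the first $G+1$ groups contain a severe block.

Taking every third such group gives $J$ severe blocks at mutual distances greater than $2M$. Their indices exceed $M$, since $k_0$ is clear. The statuses of blocks this far apart are independent. By (7.4), the probability of this case is at most
$$R\,((G+1)W)^Je^{-J\chi\eta n}\le R\,((G+1)W)^Je^{-3n}\to0 .$$

Hence, for small $\varepsilon$, the expected length of a cycle is at least $Rm/2$.

**Step 7: Feasibility and delay.** Whenever block $k$ is executed, $|y_k-Nq|\le\bar\Delta mGW=O(n)$. So $|Q_t|=O(n)$ throughout a cycle, and the part of the cycle after the round has expected length $O(n)$. All inefficient actions occur in that part. By the renewal reward theorem, $\iota=O(n/R)=o(\varepsilon)$. The policy is therefore feasible for small $\varepsilon$.

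During block $k$,
$$|Q_t|\le|z|+B_m+|Z_k|+|y_k-Nq| .$$
Suppose $y_k\ne Nq$, and let $k_0\ge k-GW$ be the last rest. Then $k_0+1$ is not clear, so block $k_0+W+1$ is severe. By (7.4), this has probability at most $GWe^{-\chi\eta n}$. The last term above thus contributes $o(1)$ in expectation.

Together with (7.5), this shows that the expected sum of $|Q_t|-|z|$ over a cycle is at most $O(R)+O(n^2)$. By the renewal reward theorem, the delay is at most $|z|+O(1)$.

If $q=0$, then $|z|=dB_m$, and so $C_w=O(1)$. In general,
$$\limsup C_w/n\le(1+3\eta)|q|+2d\bar\Delta\eta,$$
and we let $\eta\to0$. ∎

### 7.3. Proofs of the main theorems

*Proof of Theorem 2.* By Proposition 1 and Lemma 4(1), $\kappa(a)$ is finite and attained. Let $w/n\to a$ and $a'>a$. Propositions 7, 2 and 8 give
$$\kappa(a)\le\liminf\frac{C_w}n\le\limsup\frac{C_w}n\le\limsup\frac{C_{\lceil a'n\rceil}}n+B(a'-a)\le\kappa(a)+B(a'-a).$$
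Letting $a'\downarrow a$ proves the convergence. Proposition 2 then shows that $\kappa$ is nonincreasing and Lipschitz.

By Proposition 5, there is $q^*\in S_\infty$ such that
$$|q^*|\le\liminf\frac{C_\infty}n\le\limsup\frac{C_\infty}n\le\inf_a\kappa(a)\le\inf_{q\in S_\infty}|q| ,$$
where the last inequality follows from Proposition 6. So all these quantities are equal. Proposition 6, applied to $q^*$, shows that $\kappa$ attains its infimum. By continuity, it does so at a smallest point $a_c$. ∎

We use two consequences for noncritical networks. By Proposition 1, $\kappa(0)=0$ exactly in class I. By (3.1), $0\in S_\infty$ if and only if $K(\nu)$ meets $L_+-L_+$ for every $\nu\ne\pi$, which holds if and only if every $K_\omega$ meets that subspace. Hence $\kappa(a_c)=0$ exactly in classes I and II.

*Proof of Theorem 3.* In class II we have $\kappa(0)>0=\kappa(a_c)$, so $a_c>0$. If $\limsup w/n<a<a_c$, then $C_{\lceil an\rceil}\le C_w\le C_0$ for small $\varepsilon$, and both bounds are $\Theta(n)$ by Theorem 2. If $\liminf w/n>a_c$, apply Proposition 8 to the point $0\in S(a_c,1)$.

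The bound $\kappa(a)\le B(a_c-a)$ follows from the Lipschitz property. Now let $L=\mathbb R^d$ and $q\in S(a,1)$. With $|q|/\rho$ additional units of notice, one can move from $0$ to $q$ in a straight line and then follow the strategy from $q$. So $0\in S(a+|q|/\rho,1)$, which gives $a_c\le a+\kappa(a)/\rho$. ∎

*Proof of Theorem 1.* Class I follows from Proposition 3, and class II from Theorem 3. Class III follows from Theorem 2, since there $0<\kappa(a_c)\le\kappa(0)<\infty$. Class IV follows from Propositions 3 and 4. ∎

## 8. Concluding remarks and future work

Delay collapse occurs precisely when a network needs a safety stock and can create and dispose of that stock at no extra cost. The necessary lookahead is the notice required to assemble the stock against any disturbance whose probability is much larger than $\varepsilon$. Those disturbances include ones that reveal their location only at the last moment.

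Several questions remain. We have closed forms for $\kappa$ only in special cases, and we do not know the complexity of computing $a_c$. Above the threshold we prove that the delay is bounded, but we do not identify its limit, as [11] does for one queue. At the threshold itself we obtain only a delay of $o(\log(1/\varepsilon))$.

In critical networks, lookahead can improve delay by at most a constant factor. We expect that such an improvement requires a window of order $\varepsilon^{-2}$, but have not proved it. Finally, our events are i.i.d. and our forecasts are exact. Markov-modulated inputs should lead to a similar game with a different entropy, and noisy forecasts to one in which the adversary's moves are only partly visible.

## Appendix: Additional proofs

### A.1. Proof of Lemma 1

(1) Averaging optimal solutions of (2.1) gives one that is positive on every efficient action. It expresses $0$ as $\sum_\omega\pi(\omega)v_\omega$, with each $v_\omega$ in the relative interior of $K_\omega$. So $0$ is in the relative interior of $K$. Also, $\pi(\omega)(K_\omega-K_\omega)\subset K-K\subset L$.

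(2) By strict complementarity [5], (2.1) has an optimal dual solution $(g,y)$ whose reduced costs
$$\bar c_\alpha=c_\alpha-g(\omega)-y\cdot\Delta_\alpha,\qquad\alpha\in\mathcal A_\omega,$$
are zero for efficient actions and positive for all others. Since $\sum_\omega\pi(\omega)g(\omega)=c^*$,
$$\sum_{t\le T}\mathbb E\,c_{\alpha_t}=Tc^*+y\cdot\mathbb EQ_T+\sum_{t\le T}\mathbb E\,\bar c_{\alpha_t}.$$
The sequence $\mathbb E|Q_t|$ has bounded increments, so a finite delay implies $\mathbb E|Q_T|=O(\sqrt T)$ as $T\to\infty$. Divide by $T$ and take upper limits.

(3) The support function of $K$ is positive on the unit sphere of $L$. As $H(\nu)\to0$ we have $\nu\to\pi$, and the support function of $K(\nu)$ converges to that of $K$ uniformly on this sphere. Both sets lie in $L$, so the inclusion follows. ∎

### A.2. Proof of Lemma 2

The sequences in Assumption 1(2) remain admissible when a nonnegative vector is added to the state. Use them to remove the jobs of $x$ one at a time, and then to add those of $x'$. Before each required action, take null actions until its event occurs. There are at most $B(|x|+|x'|)$ required actions, and each takes expected time at most $1/\min_\omega\pi(\omega)$. ∎

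### A.3. Proof of Lemma 3

Write $X_k-X_{k-1}$ as a sum of vectors $v_t\in K_{\omega_t}$ over the slots of block $k$. Write each $v_t$ as a convex combination $\sum_\alpha p_{t,\alpha}\Delta_\alpha$ over the efficient actions in $\mathcal A_{\omega_t}$.

Keep a balance for each efficient action, initially zero. In slot $t$, add $p_{t,\alpha}$ to the balance of each $\alpha$. Then take an efficient action in $\mathcal A_{\omega_t}$ with the largest balance, and subtract $1$ from that balance.

After each slot, the balances within each $\mathcal A_\omega$ sum to zero. They all exceed $-1$, because the chosen balance was positive. So their absolute values sum to at most $2|\mathcal A|$, and $|\sum_{s\le t}(\Delta_{\alpha_s}-v_s)|\le2|\mathcal A|\bar\Delta$. Finally, $\sum_{s\le t}v_s$ is within $m\bar\Delta$ of $X_k$ throughout block $k$. ∎

### A.4. Proof of Lemma 4

(1) Conditions (ii) and (iii), and nonnegativity, are preserved by convex combinations of strategies and by cluster points in the product topology. With Tychonoff's theorem, this gives convexity and closedness. Monotonicity in $b$ is immediate, and the last claim follows by scaling time and space by $N$.

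(2) Let $b'=b-\int_0^tH(\nu_s)\,ds$. For $\nu'\in\mathcal N(a,b')$, let $\nu''$ follow $\nu$ on $[0,t)$ and then follow $\nu'$. Then $\nu''=\nu$ on $[0,t+a)$, and $\nu''\in\mathcal N(a,b)$. The paths $s\mapsto x^{\nu''}_{t+s}$ all start at $x_t^\nu$, by (iii), and they form the required strategy. ∎

## References

[1] Atar, R., Dupuis, P. and Shwartz, A. (2003). An escape-time criterion for queueing networks: Asymptotic risk-sensitive control via differential games. *Math. Oper. Res.* **28** 801–835.

[2] Banerjee, S., Kanoria, Y. and Qian, P. (2018). Large deviations optimal scheduling of closed queueing networks. arXiv:1803.04959.

[3] Bray, R. L. (2026). The lookahead required to bound costs in the overloaded loss network is $\Theta(\log(N)/N)$. arXiv:2601.14538.

[4] Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.

[5] Goldman, A. J. and Tucker, A. W. (1956). Theory of linear programming. In *Linear Inequalities and Related Systems* 53–97. Princeton Univ. Press.

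[6] Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* **49** 263–265.

[7] Huang, L. and Neely, M. J. (2011). Delay reduction via Lagrange multipliers in stochastic network optimization. *IEEE Trans. Automat. Control* **56** 842–857.

[8] Huang, L., Zhang, S., Chen, M. and Liu, X. (2016). When backpressure meets predictive scheduling. *IEEE/ACM Trans. Netw.* **24** 2237–2250.

[9] Neely, M. J. (2006). Super-fast delay tradeoffs for utility optimal fair scheduling in wireless networks. *IEEE J. Sel. Areas Commun.* **24** 1489–1501.

[10] Neely, M. J. (2007). Optimal energy and delay tradeoffs for multiuser wireless downlinks. *IEEE Trans. Inform. Theory* **53** 3095–3113.

[11] Spencer, J., Sudan, M. and Xu, K. (2014). Queuing with future information. *Ann. Appl. Probab.* **24** 2091–2142.

[12] Tijdeman, R. (1980). The chairman assignment problem. *Discrete Math.* **32** 323–330.

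[13] Venkataramanan, V. J. and Lin, X. (2013). On the queue-overflow probability of wireless systems: A new approach combining large deviations with Lyapunov functions. *IEEE Trans. Inform. Theory* **59** 6367–6392.

[14] Walton, N. and Xu, K. (2021). Learning and information in stochastic networks and queues. arXiv:2105.08769.

[15] Xu, K. (2015). Necessity of future information in admission control. *Oper. Res.* **63** 1213–1226.

[16] Xu, K. and Chan, C. W. (2016). Using future information to reduce waiting times in the emergency department via diversion. *Manuf. Serv. Oper. Manag.* **18** 314–331.
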